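# A Single Avalanche Scale for the Absorbing State and Self-Organized Oslo Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the self-organized critical Oslo model and its absorbing state version have the same gap exponent $D$. We prove that both are governed by one avalanche scale, without assuming any scaling form. Up to powers of $\log L$, the $n$th moment of the avalanche size is the mean size times $(L^2\sigma_L)^{n-1}$, where $\sigma_L$ is the fluctuation of the pile height. This holds for boundary drive, for bulk drive, and on the ring at the critical density. The mean size on the ring is $L^2$ to the same accuracy, although no conservation law fixes it. We also construct a closed Oslo model that has the boundary driven moment exponents.

## Introduction

A slowly driven sandpile with an open boundary displays self-organized criticality (SOC). Closing the boundary produces a system with an absorbing state (AS) phase transition, and the two are believed to describe the same critical point [1]. Whether they share their finite-size exponents has been disputed [2].

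Christensen, Moloney, Peters and Pruessner [3] tested this numerically for the Oslo model [4]. They found the gap exponent $D=2.25(8)$ on a ring, against $2.25(2)$ in the SOC model. The mean avalanche size on the ring grew with exponent $2.07(6)$, close to the value $2$ for bulk drive. They asked whether an AS counterpart of the boundary driven model exists. The most precise study we know of, by Grassberger, Dhar and Mohanty [5], supports $D=9/4$ and height fluctuations of order $L^{1/4}$.

These findings rest on simulations and scaling hypotheses. Exact work on the Oslo model has centered on its algebraic structure [6]. For activated random walk, a related model, the open and closed critical densities are known to agree [7], and relations between avalanche and fluctuation exponents have recently been conjectured [8].

In the following, we define the models and state the results. We then rewrite the dynamics in terms of pinned interfaces and show that very few of them fit into a box of critical size. The moments of all the models follow from this fact.

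## The SOC Oslo model

Each site $i=1,\dots,L$ carries a slope $z_i$, initially zero, and a critical slope chosen uniformly from $\{1,2\}$. A site whose slope exceeds its critical slope topples: it passes one unit to each neighbor and draws a new critical slope. Site $1$ loses the unit it sends to the left, and site $L$ sends only the unit to its left. Whenever activity has ceased, a unit is added at site $j$. The avalanche size $s$ is the number of topplings this causes.

Let $M=\sum_i z_i$ be the stationary pile height, whose law does not depend on $j$. Set
$$\sigma_L=(1+\operatorname{Var}M)^{1/2},\qquad S_L=L^2\sigma_L .$$
Throughout, $L$ is large and $\lambda=\log L$. We write $X\preceq Y$ if $X\le\lambda^CY$ for a constant $C$, and $X\approx Y$ if also $Y\preceq X$. Constants may depend on the order $n$ of the moment.

**Theorem 1.** *There is a constant $\zeta_c$ with $|\langle M\rangle-\zeta_cL|\preceq\sigma_L\preceq L^{1/2}$. For every integer $n\ge1$, uniformly in $j$,*
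$$\langle s^n\rangle\approx jL\,S_L^{\,n-1}. \tag{1}$$

Boundary drive is the case $j=1$. Averaging over $j$ gives $L^2S_L^{\,n-1}$ for drive at a random site.

## The AS Oslo model

Following Ref. [3], join the sites into a ring and add units at site $0$, starting from the empty configuration. Let $\langle s^n\rangle(N)$ refer to the avalanche caused by adding a unit when $N$ are present. We take $L$ divisible by four, as are all the sizes simulated in Ref. [3]. Our main result is the following.

**Theorem 2.** *Fix $K$ and let $|N-\zeta_cL|\le K$. For every integer $n\ge1$,*
$$\tfrac12\left[\langle s^n\rangle(N)+\langle s^n\rangle(N+1)\right]\approx L^2S_L^{\,n-1}. \tag{2}$$

The ring can also be driven conservatively. Place $N\le 2L$ units at site $0$ and relax. Whenever activity has ceased, force site $0$ to topple once, allowing $z_0$ to become negative. Count this toppling in $s$, and let moments denote long-run averages over avalanches.

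**Theorem 3.** *Under conservative drive, $\langle s\rangle=L/q(N)$ exactly, with $q$ given by Eq. (9). Let $N_L$ be the largest $N$ with $q(N)\ge\frac12$. Then $|N_L-\zeta_cL|\preceq\sigma_L$, and for all $N\le N_L$,*
$$\langle s^n\rangle\approx L\,S_L^{\,n-1}. \tag{3}$$
*At any fixed density above $\zeta_c$, $\langle s\rangle$ grows faster than every power of $L$.*

## Analytical procedure

We use the interface representation of Ref. [9]. Let $\eta_i(k)$, $i,k\in\mathbb Z$, be independent and uniform on $\{1,2\}$. For $k\ge0$, this is the critical slope of site $i$ after $k$ topplings. If site $i$ has received $\mu_i$ units from the drive and has toppled $u(i)$ times, then $z_i=\mu_i+\Delta u(i)$, with $\Delta$ the lattice Laplacian. Call an integer function $u$ *stable* at $i$ if
$$\mu_i+\Delta u(i)\le\eta_i(u(i)).$$
After relaxation, $u$ is the least nonnegative stable function [10]. Indeed, if $w\ge0$ is stable and $u\le w$, then no site with $u(i)=w(i)$ can topple.

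For any deterministic integer function $\psi$, the field $\eta_i(k+\psi(i))$ has the same law as $\eta$. We call this *shift symmetry*. It is the lattice form of the tilt symmetry of depinning [11].

A *stable path* is an integer function on an interval that is stable, with $\mu=0$, at all interior columns. Lowering its end values preserves stability. The pointwise minimum of overlapping paths is stable at every column where it is attained by a path stable there; barriers are built this way in Ref. [12].

Since $\Delta u\le2$, there is a *minimal path* with given end points. It is nondecreasing in the end values, and its restrictions to subintervals are minimal.

The existence of a stable path with prescribed properties is an increasing event in $\eta$. We use two inequalities for increasing events that depend on finitely many variables [13]. By the Harris inequality, they are positively correlated. By the BK inequality, the probability that several of them occur on disjoint sets of variables is at most the product of their probabilities.

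An event is *very likely* if it fails with probability $O(L^{-k})$ for every $k$. Lengths, columns and heights are *in range* if they are bounded by a fixed power of $L$. A quantity is *polylogarithmic* if it is at most $\lambda^C$.

## Results: critical slope density

Prescribe the first two values of a stable path. Let $Y_\ell$ be the largest possible increase of its gradient over the next $\ell$ columns. Then $\ell\le Y_\ell\le2\ell$, and by shift symmetry the law of $Y_\ell$ does not depend on the prescribed values. Continuing an optimal path into fresh columns shows that $\langle Y_\ell\rangle$ is superadditive. (Superadditivity also underlies Ref. [7].) Define
$$\zeta_c=\lim_\ell\langle Y_\ell\rangle/\ell,\qquad X_\ell=Y_\ell-\zeta_c\ell,\qquad\text{so that }\langle X_\ell\rangle\le0 .$$

We have $1\le\zeta_c\le1.9$. For the upper bound, at most $e^{0.34\ell}$ paths with $\Delta u\le2$ achieve an increase of $1.9\ell$ or more. Each needs $\eta=2$ at $0.9\ell$ prescribed sites, which has probability at most $e^{-0.62\ell}$.

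From now on, heights, gradients, chords and lines refer to $v(i)=u(i)-\zeta_ci^2/2$. The gradient of a stable path rises by at most $1$ per column. A column where it drops by at least $1$ is stable for every $\eta$. On intervals of length $m$, translation and shift symmetry map any line to within $[0,m/2+1]$ above any other.

Let $h(m)$ be the least integer $h\ge m$ such that, for every line $\varphi$ on an interval of length $m$, a stable path with $\varphi\le v\le\varphi+h$ exists with probability at least $\frac12$. Paths with $\Delta u=1$ show that $h(m)\le3m^2$. Put
$$a(\ell)=\max_{m\le\ell}h(m)/m,\qquad h_L=L\,a(L).$$
We shall find that $a(L)\approx\sigma_L$.

**Lemma 1.** *For $\ell$ in range there is $A=A(\ell)=\lambda^Ca(\ell)$ such that the following very likely hold for all paths in range on all intervals of length at most $\ell$.*

(i) *Any two points are joined by a stable path, called a bridge, lying between their chord and the chord plus $\ell A$. If the chord has gradient $c$, its first gradient is at most $c+A$ and its last is at least $c-A$.*

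(ii) *The gradient of a stable path never exceeds an earlier gradient by more than $A$.*

(iii) *All gradients of a minimal path are within $2A$ of that of its chord.*

*Proof.* (i) Put $b=2\lceil\lambda^2\rceil a(\ell)$. Stack $\lceil\lambda^2\rceil$ disjoint boxes of height $h(m)$ above a line $\varphi$. Very likely one is crossed, giving a stable path of length $m$ between $\varphi$ and $\varphi+mb$. This holds simultaneously for polynomially many lines.

Let the chord be $\varphi$, on $[x,x+m_0]$. Halve $m_0$ repeatedly, setting $m_k=\lceil m_02^{-k}\rceil$, until $m_k=1$. On $[x,x+m_k]$ take such a path above the line $\varphi(i)+2kb(i-x)$. The $k$th path ends at or above the $(k-1)$th, because $m_{k-1}\le2m_k$. Do the same from the right end, take the minimum, and lower the end values to the prescribed ones. This proves (i) with $A_0(\ell)=C\lambda^3a(\ell)$ in place of $A$.

Now join $R$ bridges along a concave polygon whose gradient drops by $2A_0+3$ at each node. The result is stable, so
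$$a(R\ell)\le CR\,A_0(\ell). \tag{4}$$

(ii) Put $k=\lceil\lambda^2\rceil$, $R=20k$ and $b=100A_0((R+2)\ell)$. By Eq. (4), $b\preceq a(\ell)$. Take a line $\varphi$ of gradient $c$ on an interval $I$ of length $\ell$. Let $F(\varphi)$ be the event that some stable path on a subinterval of $I$ starts within $2\ell kb$ of $\varphi$, has first gradient at most $c+1$, and has last gradient at least $c+b$. We claim that $P(F)\le\frac12$.

Fix a point $R\ell$ columns to the left of $I$ and $R\ell b/5$ below $\varphi$. Its chords to all possible starting points have gradients in $[c+b/20,\,c+b/3]$. Prescribe an incoming gradient there within $1$ of $c+b/3+b/100+2$. On $F$, follow a bridge, then the path given by $F$, then a bridge to a fixed final column. The total rise in gradient is at least $b/2$. Without $F$, a single bridge loses at most $b/10$. The bridges very likely exist, and the loss never exceeds the length. So $P(F)>\frac12$ would make the mean of $X$ positive, which proves the claim.

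Suppose the gradient of some stable path rises by more than $k(b+1)$. Start from the preceding minimum $c_0$ of the gradient. Cut the path where the gradient first reaches $c_0+r(b+1)$, for $r=0,\dots,k$. The $k$ pieces realize events $F(\varphi_r)$ on disjoint columns, where the $\varphi_r$ are the lines with these gradients through the starting point. By BK this has probability at most $2^{-k}$. A union bound over starting data gives (ii).

(iii) A minimal path lies below the bridge, so it inherits the bounds on the first and last gradients. Now apply (ii). ∎

The next argument follows the methods of Kesten and Alexander in first-passage percolation [14].

**Lemma 2.** *For $\ell\le\ell'$ in range, $a(\ell')\preceq(\ell'/\ell)^{1/2}a(\ell)$. In particular, $h_L\preceq L^{3/2}$.*

*Proof.* For $R\ge1$, apply Lemma 1 at length $\ell+1$, with $\Lambda=\max(L,R\ell)$ in place of $L$. Reveal $\eta$ in $R$ strips of $\ell$ columns.

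The conditional mean of $X_{R\ell}$ depends only on the set of attainable pairs (end value, last gradient). It cannot decrease if pairs are added or gradients are raised. By shift symmetry, it is unchanged by a common integer shift of the end values, and it follows a common integer shift of the gradients. Only paths in range can be optimal.

Compare two realizations of the next strip, both satisfying (i) and (ii). In the first, let a path enter with gradient $c_-$, leave with gradient $c_+$, and have chord gradient $c$ across the strip. Then $c_+-A\le c\le c_-+A$. In the second, use the bridge to the same end point lowered by $\lceil\ell(2A+1)\rceil$. Its first gradient is at most $c_--1$ and its last is at least $c_+-4A-2$. The two conditional means therefore differ by at most $4A+3$.

Other realizations have probability $O(\Lambda^{-k})$ for every $k$, and $|X_{R\ell}|\le R\ell$. Azuma's inequality thus gives, outside an event of similarly small probability,
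$$|X_{R\ell}-\langle X_{R\ell}\rangle|\le\epsilon_R:=(\log\Lambda)^C\sqrt R\,a(\ell).$$
A union bound over the pairs at the midpoint yields $\langle X_{2R\ell}\rangle\le2\langle X_{R\ell}\rangle+3\epsilon_R$. Divide by $2R$, iterate, and use $\langle X_m\rangle/m\to0$. This gives $\langle X_{R\ell}\rangle\ge-C\epsilon_R$.

Now let $R\ell$ be in range. Very likely $X_{R\ell}\ge-B$, with $B=\lambda^C\sqrt R\,a(\ell)$, and no stable path in range gains more than $B$ over a length up to $R\ell$. All gradients of the optimal path are then within $2B$ of the initial one. For $m>\ell$, taking $R=\lceil m/\ell\rceil$ gives $h(m)\preceq m(m/\ell)^{1/2}a(\ell)$. ∎

## Results: pinned interfaces

We next need paths that curve upward. The *bend* of $v$ at column $x$ on scale $m$ is
$$\kappa=[v(x+m)+v(x-m)-2v(x)]/m .$$
Consecutive bends telescope to a difference of chord gradients. By Lemmas 1 and 2, very likely every stable path in range satisfies
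$$\text{the sum of $k$ consecutive bends on scale $m$}\ \preceq\sqrt k\,a(m). \tag{5}$$

The *dip* $\mathcal D(x,m,\varphi,d)$ is the event that a stable path on $[x-m,x+m]$ has $v\ge\varphi$ at both ends and $v(x)\le\varphi(x)-dm$. Let $\pi(m,d)$ be the infimum of its probability over $x$ and lines $\varphi$. By shift symmetry,
$$P(\mathcal D(x,m,\varphi,d))\le\pi(m,d-2). \tag{6}$$
When a dip occurs, it is realized by a minimal path whose ends lie just above $\varphi$. By (iii), this path very likely stays within $\lambda^Cm\,a(m)$ of $\varphi$.

**Lemma 3.** *Fix $K$. Uniformly for $\sqrt L\le\ell\le L$, there is $g\ge K$ with $g\approx a(\ell)$ and $\pi(\ell,g)\succeq1$.*

*Proof.* We use as a *reference path* the minimal path on $[0,Rm]$ with end heights in $[0,1)$. Its gradients are very likely bounded by $B_R=\lambda^C\sqrt R\,a(m)$.

If a path has bend $\kappa$ at $x$, round $v(x\pm m)$ down to multiples of $\epsilon m$. The path then realizes a dip of depth $\kappa/2-\epsilon$. When $R$ and $a(m)/\epsilon$ are polylogarithmic, only polylogarithmically many pairs $(x,\varphi)$ arise in this way from the reference path, with $x$ a multiple of $m$.

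*Step 1: dips on some scale.* Let $L^{1/4}\le\ell_0\le L$, $a=a(\ell_0)$ and $K'=200+100K$. We find $m\le\ell_0$ and $g\ge K'$ with $g\approx a$ and $\pi(m,g)\succeq1$, the constants being independent of $\ell_0$.

Let $C_1$ be a large constant. If $a\le\lambda^{C_1}$, take $g=K'$ and $m=\lceil20(K'+2)\rceil$. Since $\zeta_c\le1.9$, a path with $\Delta u=2$ shows that $\pi(m,g)\ge4^{-m}$.

Otherwise choose $m_0\le\ell_0$ with $h(m_0)=am_0$, so that $m_0\ge a/3$. By the minimality of $h(m_0)$ and shift symmetry, every box of length $m_0$ and height $am_0/2$ is crossed with probability below $\frac12$. With $A=A(m_0)$, set
$$m=\Big\lfloor\frac{am_0}{100A}\Big\rfloor,\qquad R_1=\lceil\lambda\rceil,\qquad R_2=\Big\lceil\frac{R_1m_0}{m}\Big\rceil,\qquad g=\frac{a}{200R_2^2}.$$
For large $C_1$ we have $m\ge1$ and $g\ge K'$. Choose a polylogarithmic $R=R'R_2+1$ with $2B_R/R'\le g$.

Suppose that all bends of the reference path at multiples of $m$ are at most $6g$. Their sum is at least $-2B_R$, so some group of $R_2$ consecutive bends has sum at least $-g$. In that group $\sum|\kappa|\le13gR_2$, so the nodes lie within $am_0/15$ of a line. By (iii), the path lies within $am_0/10$ of that line over a length $R_1m_0$.

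After rounding the line, the path crosses $R_1$ consecutive boxes of height $am_0/2$ along one of polylogarithmically many fixed lines. This has probability at most $\lambda^C2^{-R_1}\to0$. So with probability tending to one, some bend exceeds $6g$. Rounding with $\epsilon=g$ and using Eq. (6) completes the step.

By Eq. (5), there is a polylogarithmic $k$, independent of $\ell_0$, such that any $k$ consecutive bends on scale $m$ very likely include one of at most $g/4$. We now fix $\ell_0=\lfloor\ell/(10k)\rfloor$. Then $g\approx a(\ell)$ by Lemma 2.

*Step 2: nearly straight paths on scale $\ell$.* Take the reference path on scale $\ell$, with $R$ polylogarithmic and $2B_R/(R-1)\le g/100$. One of its bends is at least $-g/100$. Rounding with $\epsilon=g/100$ gives
$$p_0:=\pi(\ell,-g/40)\succeq1 .$$

*Step 3: dips on scale $\ell$.* This step is in the spirit of the bound of Chayes, Chayes, Fisher and Spencer [15]. Let $E=\mathcal D(0,\ell,0,g/50)$, and let $\mathcal Y$ be the set of multiples of $m$ in $[-\ell/2,\ell/2]$.

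For $y\in\mathcal Y$, let $E_y$ be the event that some path meets the height requirements of $E$, is stable except possibly at $y$, and has bend at most $g/2$ at $y$ on scale $m$. We also require its gradients and heights to be bounded by $B$ and $B\ell$, with $B=\lambda^Ca(\ell)$.

With probability at least $p_0/2$, the minimal path realizes $\mathcal D(0,\ell,0,-g/40)$ and has bend at most $g/4$ at a fraction $1/(2k)$ of $\mathcal Y$. Put $t=\lfloor g/4\rfloor$ and add $t(i-y)_+$ to the path. This raises the bend at $y$ by $t$ and deepens the dip by at least $t/4$. An integer linear function restores the conditions at the ends, at a cost of at most $2$ in depth. Since $t/4-g/40-2\ge g/50$, shift symmetry gives
$$\frac1{|\mathcal Y|}\sum_yP(E_y)\ge\frac{p_0}{4k}.$$

Round $v(y\pm m)$ up to multiples of $gm/2$, and let $\varphi$ be the line through the rounded values. This writes $E_y$ as a union of increasing events $E_\alpha$, labeled by cells $\alpha=(y,\varphi)$. The total number of cells is $\preceq(\ell/m)^2$.

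Let $Z_\alpha$ be the event that $\mathcal D(y,m,\varphi,g)$ is realized within $\lambda^Cm\,a(m)$ of $\varphi$. Then $P(Z_\alpha)\ge\pi(m,g)/2$. Each $Z_\alpha$ shares variables with only polylogarithmically many others, so
$$\operatorname{Var}\sum_\alpha\mathbf 1_{Z_\alpha}\preceq(\ell/m)^2 .$$

On $E_\alpha\cap Z_\alpha$, the small dip lies below the defective path at $y$ and at or above it at $y\pm m$. Their minimum is stable, so $E$ occurs. Harris gives $P(E\cap Z_\alpha)\ge P(Z_\alpha)P(E\cup E_\alpha)$, that is,
$$\operatorname{Cov}(\mathbf 1_E,\mathbf 1_{Z_\alpha})\ge P(Z_\alpha)\,P(E_\alpha\setminus E).$$
Summing over $\alpha$ and applying Cauchy–Schwarz,
$$\frac{\pi(m,g)}2\,|\mathcal Y|\Big(\frac{p_0}{4k}-P(E)\Big)\preceq\frac\ell m\,P(E)^{1/2}.$$
Since $|\mathcal Y|\ge\ell/(2m)$, we obtain $P(E)\succeq1$. By Eq. (6), the lemma holds with $g/100$ in place of $g$. ∎

We can now count interfaces. The passage from disjoint paths to distinct paths follows Basu, Hoffman and Sly [16], whose estimates rely on exact solvability.

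**Lemma 4.** *Let $J\subset[0,L]$ be an interval, and let $y\in J$ be at distance at least $L/10$ from its ends. Fix a constant $K$ and a line $\varphi_0$ in range. Very likely, the minimal paths on $J$ with both ends within $\lambda^Kh_L$ of $\varphi_0$ take only polylogarithmically many values at $y$.*

*Proof.* Measure heights from $\varphi_0$. By (iii), these paths have gradients bounded by $B$ and heights bounded by $BL$, where $B=\lambda^Ca(L)\ge A(L)$. Put $\ell=\lfloor L\lambda^{-K_1}\rfloor$, with $K_1$ to be chosen. Take $g\ge20$ from Lemma 3, enlarge $B$ so that $B\ge g$, and set $W=g\ell/20$. Let $I$ be the part of $J$ on one side of $y$, including $y$.

*Step 1: thin tubes can be blocked.* Let $\gamma$ be a real function on $I$, in range, with gradients bounded by $2B$. We show that the tube $|v-\gamma|\le W$ contains no stable path on $I$ with probability at least $\lambda^{-C}$.

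We may assume that it contains one with probability at least $\frac12$. By Eq. (5), among any $k$ consecutive multiples of $\ell$ there is then one where $\gamma$ has bend at most $g/8+4W/\ell\le g/3$ on scale $\ell$. Here $k$ is polylogarithmic. Call these columns *flat*.

Put $t=\lfloor g/4\rfloor$ and $Q=\lceil8B/t\rceil$. Lemma 2 gives $Q\preceq(L/\ell)^{1/2}$. The powers of $\lambda$ in the bounds on $Q$, $k$ and $1/\pi(\ell,g)$ do not depend on $K_1$. So for large $K_1$ we can fit $Q$ segments into $I$, at distance $4\ell$ from each other and from the ends, each containing $\lambda^2/\pi(\ell,g)$ flat columns at least $2\ell$ apart.

Let $\Psi$ consist of the functions $\psi(i)=\sum_rt(i-y_r)$ with at most $Q$ terms, where the $y_r$ are multiples of $\ell$ in $I$. These are integer linear functions, and $|\Psi|$ is polylogarithmic.

Very likely, for each $\psi$, each segment has a flat column $x$ where $\mathcal D(x,\ell,\varphi,g)$ occurs, with $\varphi$ passing at height $W$ above $\gamma+\psi+t(i-x)_+$ at $x\pm\ell$. At $x$, this dip is at least $W$ below $\gamma+\psi$, because
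$$\tfrac12(g/3+g/4)\ell+W-g\ell\le-W .$$
Taking minima, it therefore joins a path in the tube about $\gamma+\psi$ on the left to a path in the tube about $\gamma+\psi+t(i-x)$ on the right.

Suppose all tubes about $\gamma+\psi$, $\psi\in\Psi$, contain stable paths. Switching once in each segment produces a stable path whose gradient rises by at least $Qt-4B-g/5>A(L)$. This contradicts (ii). All these tubes have the same blocking probability, so that probability is at least $1/(2|\Psi|)$.

*Step 2: few paths are strictly ordered.* Put $\delta=\lfloor W/(4B)\rfloor\approx L$, and choose nodes in $I$ with spacings between $\delta$ and $2\delta$. Round each of our paths down to multiples of $B\delta$ at the nodes and interpolate linearly. The resulting curve is within $W$ of the path and has gradients bounded by $2B$.

There are polylogarithmically many nodes and levels. So there are at most $\exp(\lambda^C)$ such curves, and only polylogarithmically many occur along any increasing sequence of paths.

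Strictly ordered paths use disjoint variables. By Step 1 and BK, a given tube contains $r$ of them with probability at most $(1-\lambda^{-C})^r$. A large polylogarithmic $r$ beats the number of curves. Very likely, then, every family of our paths that is strictly ordered on $I$ has polylogarithmic size.

*Step 3: distinct values.* Let $v(y)<v'(y)$. If $v'\le v$ at some column on each side of $y$, then monotonicity of minimal paths between those columns gives a contradiction. So $v<v'$ throughout the left part of $J$ or throughout the right part.

Among paths with distinct values at $y$, an antichain for the left order is thus a chain for the right order. By Dilworth's theorem, their number is at most the product of the two longest chain lengths. Step 2 bounds both. ∎

## Results: critical exponents

All three theorems use the following observation.

**Lemma 5.** *Let $(s_\theta,f_\theta)$, $\theta=1,\dots,\Theta\le L^2$, be identically distributed, with $0\le f_\theta\le s_\theta$ and all moments polynomially bounded in $L$. Suppose that very likely*
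$$\sum_\theta s_\theta\preceq Lh_L,\qquad\#\{\theta:f_\theta>0\}\preceq1. \tag{7}$$
*Then $P(f>0)\preceq1/\Theta$ and $\langle s^n\rangle\preceq(Lh_L)^n/\Theta$. If also $\langle f\rangle\succeq Lh_L/\Theta$, then $\langle s^n\rangle\approx(Lh_L)^n/\Theta$.*

*Proof.* Take expectations in Eq. (7), using $\sum s_\theta^n\le(\sum s_\theta)^n$. The exceptional event is negligible by Cauchy–Schwarz. For the lower bound, Hölder's inequality gives $\langle f^n\rangle\ge\langle f\rangle^n/P(f>0)^{n-1}$. ∎

Below, $f$ counts the topplings far from the drive. The sites that topple in an avalanche form a connected set containing the driven site.

### Proof of Theorem 1

The boundary conditions are $u(0)=0$ and $u(L+1)=u(L)$, so $G(i)=\min(i,j)$ solves $-\Delta G=\delta_j$. After $k$ additions, write $u_k=kG+\tilde u$. Then $\tilde u$ is stable without a source in a shifted field.

Every such function is at least $-L(L+1)$, so the constraint $u_k\ge0$ is inactive for $k\ge L(L+1)$. From then on, the law of $(u_k-kG,\,u_{k+1}-kG)$ does not depend on $k$. The process is stationary, $M=-\tilde u(1)$, and site $i$ topples $G(i)$ times per avalanche on average.

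Measure $\tilde u$ from the parabola $\zeta_c\,i(i-2L)/2$. Stability at site $L$ requires the last gradient to be at least $-2$, and holds if it is nonnegative. With $A=A(L)$, a bridge from the origin with chord gradient about $A+1$ is therefore stable everywhere. It bounds the first gradient of $\tilde u$ from above. By (ii), all gradients of $\tilde u$ are then $O(A)$. Very likely, therefore,
$$|M-\zeta_cL|\preceq a(L), \tag{8}$$
and $\tilde u$ is within $\lambda^Ch_L$ of the parabola.

Consider $\Theta=\lceil h_L/j\rceil$ successive avalanches. Since $\Theta G\le2h_L$, their total size is very likely $\preceq Lh_L$.

Let $J$ be a half of $[0,L]$ that does not have $j$ in its interior, and let $y$ be its midpoint, rounded. Let $f$ count the topplings beyond $y$ as seen from $j$. Then $\langle f\rangle\ge cjL$ for a constant $c>0$.

On $J$, the function $kG$ is linear and the interfaces $u_k$ are minimal paths within $\lambda^Ch_L$ of one fixed line. Each avalanche with $f>0$ increases $u(y)$. Lemma 4 thus gives Eq. (7), and Lemma 5 gives
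$$\langle s^n\rangle\approx jL\,(Lh_L)^{n-1}.$$

It remains to identify $a(L)$. Equation (8) gives $\sigma_L\preceq a(L)$. For the converse, take $j=L$ and let $M'$ be the height after one avalanche. It has the same law as $M$, and $M'=M+1$ unless $f>0$. For every integer $r$,
$$P(M\le r<M')=P(M'\le r<M)\le P(f>0).$$
Hence $P(M=r)\le2P(f>0)\preceq1/a(L)$, which implies $\sigma_L\succeq a(L)$. Thus $\sigma_L\approx a(L)$ and $S_L\approx Lh_L$. Equation (8) and Lemma 2 give the remaining assertions. ∎

### Proof of Theorem 2

Let $u_N$ be the least nonnegative stable function on the ring with source $N\delta_0$. In this proof we measure heights from
$$p(i)=\zeta_c(i-L/2)^2/2,\qquad0\le i\le L .$$

*Confinement.* We first show that very likely $|u_N-p|\preceq h_L$.

Fix a height $b$ and consider the four arcs of length $L/2$ centered at $0$, $L/4$, $L/2$ and $3L/4$. On each, ask for a path that is stable at interior sites, has height at least $b$ at its ends and at most $b$ at its center, and stays within $\lambda^Ch_L$ of $b$. On three arcs this is a dip of depth zero. On the arc about $0$, the shift $Ni_+$ removes the source and turns the event into a dip of depth $(N-\zeta_cL)/2$.

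By Lemma 3 and Harris, all four events occur with probability $\succeq1$. The minimum of the four paths is then stable on the whole ring. Trials at heights $b$ spaced by $\lambda^Ch_L$ are independent. This bounds $u_N-p$ from above as required. It also gives a geometric tail, and hence polynomial bounds on all moments.

For the lower bound, the gradient of $u_N-p$ rises by at most $K+1$ at site $0$. By (ii), it rises by at most $2A(L)+K+1$ between any two places on the ring. Its mean is zero, so it is everywhere $\preceq a(L)$ in absolute value. Since $u_N(L/2)\ge0=p(L/2)$, confinement follows. The same holds for $N+1$ and $N+2$.

*Copies of one avalanche.* Successive avalanches on the ring are not identically distributed, so we construct a family that is. The tent $T(i)=|i-L/2|$ satisfies $\Delta T=2\delta_{L/2}-2\delta_0$. For $1\le\theta\le\Theta=\lceil a(L)\rceil$, let $u^\theta$ be the least function at or above $\theta T$ that is stable with sources
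$$(N+2\theta)\delta_0-2\theta\,\delta_{L/2}.$$
Define $u^{\theta+}$ likewise, with one more unit at $0$. By shift symmetry, $(u^\theta-\theta T,\,u^{\theta+}-\theta T)$ has the law of $(u_N,u_{N+1})$.

Let $s_\theta$ be the sum of $u^{\theta+}-u^\theta$ over the ring, and $f_\theta$ its sum over the far arc $\mathcal F=\{L/4<i<3L/4\}$. Very likely all these functions are within $\lambda^Ch_L$ of $p$.

On $[L/8,3L/8]$ and its mirror image, $p\ge L^2/128$, while $h_L\preceq L^{3/2}$. By (iii), the constraint $u^\theta\ge\theta T$ is inactive there, so the restrictions of $u^\theta$ are minimal paths. Call the values of $u^\theta$ at
$$L/4,\quad L/4+1,\quad 3L/4-1,\quad 3L/4$$
its *signature*. By Lemma 4, only polylogarithmically many signatures occur.

Suppose that $\theta<\theta'$ have the same signature. Let $w$ equal $u^\theta$ on $\mathcal F$ and $u^{\theta'}$ elsewhere. The signatures agree, so $w$ is stable at the junctions. It lies at or above $\theta T$. It is stable at $0$ with $N+2\theta'$ units, and hence with $N+2\theta+1$. Therefore $u^{\theta+}\le w$, which gives
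$$f_\theta=0,\qquad s_\theta\le\sum_{i\notin\mathcal F}\big[u^{\theta'}(i)-u^\theta(i)\big].$$
Within each signature class, only the last member can have $f_\theta>0$. The bounds on the other members telescope, so by confinement the class has total size $\preceq Lh_L$. This proves Eq. (7). Since $Lh_L/\Theta\approx L^2$, Lemma 5 gives the upper bound in Eq. (2), for $N$ and $N+1$ separately.

*Lower bound.* In the field shifted by $T$, the function $u_{N+2}-T$ is stable with sources $N\delta_0+2\delta_{L/2}$. It is therefore stable with $N\delta_0$ alone.

Put $r=\lfloor L/16\rfloor$. Within distance $r$ of $L/2$, this function is at least $-r$. Elsewhere it is very likely positive, by confinement. So it very likely dominates the least stable function at or above $-r$, which has the law of $u_N-r$. Hence
$$\sum_{i\in\mathcal F}\langle u_{N+2}(i)-u_N(i)\rangle\ge\sum_{i\in\mathcal F}[T(i)-r]-o(1)\ge L^2/40 .$$
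One of the two avalanches thus has $\langle f\rangle\ge L^2/80$, and Lemma 5 gives the lower bound in Eq. (2). ∎

### Proof of Theorem 3

Let $U^k$ be the minimal path on $[0,L]$ with $u(0)=u(L)=k$. Its interior holds $M_k=2k-U^k(1)-U^k(L-1)$ units. It is stable on the ring exactly when $k$ belongs to
$$\mathcal K=\{k:M_k+\eta_0(k)\ge N\},\qquad q(N)=P(0\in\mathcal K). \tag{9}$$
For $N\le2L$ we have $q>0$. The sequence $(U^k-k,\eta_0(k))$ is stationary and finitely dependent, because $-L^2/4\le U^k-k\le0$.

Any stable function on the ring with $u(0)=k$ dominates $U^k$, and so forces $k\in\mathcal K$. After a transient, the conservative drive therefore takes $U^k$ to $U^{k'}$, where $k'$ is the next element of $\mathcal K$.

Let $s_k$ be the size of this avalanche, and let $f_k$ count its topplings in $\mathcal F$. Set both to zero for $k\notin\mathcal K$. Each site advances at mean rate one per unit of $k$, so $s_0$ and $f_0$ have means $L$ and $|\mathcal F|$. By the ergodic theorem, the long-run moments are those of $s_0$ divided by $q$. In particular $\langle s\rangle=L/q$, an instance of Kac's formula.

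By (iii), very likely $|M_0-\zeta_cL|\preceq a(L)$. This proves the claims about $N_L$ and about densities above $\zeta_c$.

Let $q\ge\frac12$. With probability at least $\frac13$, a stable function on the ring with $u(0)=k$ exists within $\lambda^Ch_L$ of the chord of $U^k$. These events are independent for values of $k$ spaced by a larger polylogarithmic multiple of $h_L$. The distance to the next element of $\mathcal K$ is therefore very likely $\preceq h_L$, with a geometric tail.

Take $\Theta=\lceil h_L\rceil$. Then (iii) bounds $\sum_{k=1}^\Theta s_k$ as in Eq. (7). An avalanche with $f_k>0$ increases $u(L/4)$ or $u(3L/4)$, so Lemma 4 bounds the number of such avalanches. Lemma 5 gives Eq. (3). ∎

## Discussion

Define moment exponents by $\langle s^n\rangle=L^{\gamma_n+o(1)}$, averaging over two consecutive $N$ in the AS model of Theorem 2. If any one $\gamma_n$ with $n\ge2$ exists in any one of the models, then all of them exist in all the models, and $S_L=L^{D+o(1)}$ for a common $D$. Table I lists them. The same relations hold along any subsequence of sizes on which $\log S_L/\log L$ converges.

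| Oslo model | $\gamma_1$ | $\gamma_n$ | $\tau$ |
|---|---|---|---|
| AS, driven by addition | $2$ | $2+(n-1)D$ | $2-2/D$ |
| SOC, bulk driven | $2$ | $2+(n-1)D$ | $2-2/D$ |
| AS, driven conservatively | $1$ | $1+(n-1)D$ | $2-1/D$ |
| SOC, boundary driven | $1$ | $1+(n-1)D$ | $2-1/D$ |

*Table I. The values of $\gamma_1$ are unconditional. The avalanche size exponent $\tau$ is read off from the moments through $\gamma_n=D(n+1-\tau)$.*

The integer moments thus show no multiscaling, in contrast with what has been reported for the two-dimensional Bak–Tang–Wiesenfeld model [17]. The identity $S_L=L^2\sigma_L$ makes the height fluctuation exponent equal to $D-2$, as observed in Ref. [5], and Theorem 1 gives $2\le D\le5/2$.

The proof of Theorem 2 also explains why the ring resembles the bulk driven model. Near $\zeta_c$, the constraint $u\ge0$ acts only near the point opposite the drive. That point plays the part of a boundary at distance $L/2$.

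Theorem 3 gives an answer to the question left open in Ref. [3]. Its model is periodic and conserves slope units exactly, and its mean avalanche size changes from linear to superpolynomial growth at $\zeta_c$. The driven site, however, may hold a negative slope.

Several questions remain. We have not proved that the limit defining $D$ exists, nor determined its value, for which $9/4$ has been proposed [5, 18]. Our estimates concern moments rather than the pointwise form of the size distribution, and they carry logarithmic factors. The lower bound in Theorem 2 involves two consecutive values of $N$.

In conclusion, the equality of the gap exponents in the AS and SOC Oslo models follows from the toppling rules, as does $\gamma_1=2$ on the ring. The drive sets the mean avalanche size, while the ratio of successive moments is $L^2\sigma_L$ in every case, up to logarithms.
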